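\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\case}[1]{\medskip\noindent\underline{#1}\par\nopagebreak}
\title{Sharp global well-posedness for the 2D Zakharov-Kuznetsov-Burgers
equation in negative Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the 2D Zakharov-Kuznetsov-Burgers equation, whose dissipation acts in one direction only. Hirayama proved that it is locally well-posed in $H^s(\R^2)$ for $s>-1/2$. We prove that it is globally well-posed in $H^s(\R^2)$ for all $s\ge-3/4$, and that norm inflation occurs for all $s<-3/4$. The threshold is the same in the anisotropic spaces $H^{s,0}(\R^2)$.
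\end{abstract}

\section{Introduction}
This paper deals with the initial value problem for the 2D Zakharov-Kuznetsov-Burgers (ZKB) equation
\begin{equation}\label{ZKB}
\begin{cases}
\partial_tu+\partial_x(\partial_x^2+\partial_y^2)u-\partial_x^2u=\partial_x(u^2),& t>0,\ (x,y)\in\R^2,\\
u(0)=u_0,
\end{cases}
\end{equation}
with real-valued $u$. The equation models waves in dusty plasmas, and it reduces to the KdV-Burgers equation when $u$ does not depend on $y$. Our purpose is to find all $s$ for which (\ref{ZKB}) is well-posed in $H^s(\R^2)$.

We begin with the situation in one dimension. For the KdV equation, iteration in the spaces of Bourgain \cite{Bo93} gives well-posedness for $s>-3/4$ (Kenig, Ponce, and Vega \cite{KPV96}) and for $s=-3/4$ (Guo \cite{Guo}, Kishimoto \cite{Ki09}). For the KdV-Burgers equation, Molinet and Ribaud \cite{MR} obtained global well-posedness for $s>-1$. Molinet and Vento \cite{MV} reached $s=-1$ and proved ill-posedness below it.

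We turn to two dimensions. The Zakharov-Kuznetsov equation, which is (\ref{ZKB}) without $-\partial_x^2u$, was solved locally for $s>1/2$ by Gr\"unrock and Herr \cite{GH} and by Molinet and Pilod \cite{MP}. Kinoshita \cite{Kin} lowered this to $s>-1/4$ by means of the nonlinear Loomis-Whitney inequality \cite{BCW,BHT}. Shan, Wang, and Zhang \cite{SWZ} obtained global solutions for $s>-1/13$. For (\ref{ZKB}), boundary value problems are studied in \cite{Fa,La} and large time behavior in \cite{FH}. The work closest to ours is that of Hirayama \cite{Hi}. For $s>-1/2$, he proved local well-posedness in $H^s(\R^2)$ and global well-posedness in the space $H^{s,0}(\R^2)$ with norm $\|\la\xi\ra^s\widehat f(\xi,\eta)\|_{L^2}$. We know of no later improvement of this range. Global existence in $H^s(\R^2)$ with $s<0$ was not obtained in \cite{Hi}, because the dissipation does not smooth in $y$.

Our results are as follows. The space $X^s_T\subset C([0,T];H^s)$ is given in Definition~\ref{spaces}, and the notion of solution is given after Proposition~\ref{bilin}.

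\begin{thm}\label{GWP}
Let $s\ge-\frac34$. For every $u_0\in H^s(\R^2)$, (\ref{ZKB}) has a unique global solution which belongs to $X^s_T$ for all $T>0$. For each $T>0$, the map $u_0\mapsto u$ is real analytic from $H^s(\R^2)$ to $C([0,T];H^s(\R^2))$.
\end{thm}

\begin{thm}\label{aniso}
Let $-\frac34\le s\le0$ and $u_0\in H^{s,0}(\R^2)$. Then this solution belongs to $C([0,\infty);H^{s,0}(\R^2))$, and $u_0\mapsto u$ is real analytic from $H^{s,0}(\R^2)$ to $C([0,T];H^{s,0}(\R^2))$ for each $T>0$.
\end{thm}

\begin{thm}\label{IP}
Let $s<-\frac34$. There are $\phi_n\in H^\infty(\R^2)$ and $t_n\downarrow0$ such that the solutions $u^{(n)}$ with data $\phi_n$ satisfy
\[
\|\phi_n\|_{H^{s,0}}\to0,\qquad \|u^{(n)}(t_n)\|_{H^s}\to\infty.
\]
\end{thm}

\begin{rem}
{\rm (i)} Since $\|f\|_{H^s}\le\|f\|_{H^{s,0}}$ for $s\le0$, Theorem~\ref{IP} rules out continuous dependence on the data in both scales. Thus (\ref{ZKB}) is well-posed in $H^s(\R^2)$ if and only if $s\ge-3/4$.\\
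{\rm (ii)} Theorem~\ref{aniso} extends the range $s>-1/2$ of \cite[Theorem 1.2]{Hi} to the optimal one.
\end{rem}

For the local theory, we follow Kinoshita in measuring the transversality of three interacting waves. The relevant determinant factors explicitly. Away from its zeros we use Duncan's weighted Brascamp-Lieb inequality \cite{Du}, and near them we count boxes. To avoid logarithmic losses at $s=-3/4$, we use a space which is stable under sharp time cutoffs. It combines energy and modulation norms, in the spirit of \cite{MV15}, and its weight is weakened at high modulation, an idea found in \cite{BT,Ki09}. For the global theory, we split the data into low and high frequencies as in Bourgain's method \cite{Bo98}, and close one energy estimate on a whole unit time interval.

\medskip\noindent{\bf Notation.}
We write $\zeta=(\xi,\eta)$, and use $\widehat{\cdot}$ and $\widetilde{\cdot}$ for the Fourier transforms in space and in space-time. Powers of $2\pi$ are suppressed. A function of $\zeta$ also denotes the corresponding Fourier multiplier. We put
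\[
\omega(\zeta)=\xi|\zeta|^2,\quad \sigma=\tau-\omega(\zeta),\quad U(t)=e^{it\omega},\quad W(t)=e^{it\omega-t\xi^2},\quad J=\la\zeta\ra/\la\xi\ra.
\]
We also use the symmetric coordinates of \cite{BKS,GH},
\[
a=\xi+\eta/\sqrt3,\quad b=\xi-\eta/\sqrt3,\quad\text{so that}\quad \xi=\tfrac12(a+b),\quad\omega=\tfrac12(a^3+b^3).
\]
In Sections 2--4, $N,K,L,R$ are dyadic numbers $\ge1$. The operator $P_N$ is the sharp projection to $N/2<|\zeta|\le N$, and $P_1$ is the projection to $|\zeta|\le1$. Fix an even $\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $Q_{\le L}$ have symbol $\chi(\sigma/L)$, and put $Q_1=Q_{\le1}$, $Q_L=Q_{\le L}-Q_{\le L/2}$, $Q_{>L}=1-Q_{\le L}$. We write $L^pL^q=L^p_tL^q_{xy}$, and $\|\cdot\|_2$ is the $L^2$ norm in all variables. Functions on $[0,T]$ are extended by zero. Throughout, $\theta=10^{-3}$.

Section 2 contains the function spaces and the linear estimates, and Section 3 contains the bilinear estimate. Theorems~\ref{GWP} and \ref{aniso} are proved in Section 4, and Theorem~\ref{IP} in Section 5.

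\section{Function space and linear estimate}
\begin{defn}\label{spaces}
We put
\begin{gather*}
\|u\|_E=\|u\|_{L^\infty L^2}+\|\la\partial_x\ra u\|_2,\qquad \|u\|_*=\sum_LL^{\frac12}\|Q_Lu\|_2,\\
\|u\|_{S_N^\pm}=\|u\|_E+\sup_LL^{\frac12}(1+L/N^2)^{\pm\theta}\|Q_Lu\|_2.
\end{gather*}
The Banach space $X^s_T$ consists of all $u\in C([0,T];H^s)$ for which
\[
\|u\|_{X^s_T}=\Big(\sum_NN^{2s}\|P_Nu\|_{S_N^-}^2\Big)^{\frac12}<\infty.
\]
\end{defn}

Bounded spatial multipliers and the operators $Q_{\le L}$ are bounded in the norms $E$, $*$, and $S_N^\pm$. Functions with bounded spatial frequency are dense in $X^s_T$, and $\|\la\partial_x\ra u\|_{L^2H^s}\ls\|u\|_{X^s_T}$. For all $N$ and $N'$,
\begin{equation}\label{trunc}
\|Q_{\le N^8}u\|_*\ls N^{9\theta}\|u\|_{S^-_{N'}},\qquad \|Q_{>N^8}u\|_2\ls N^{-3}\|u\|_{S^-_{N'}}.
\end{equation}

\begin{lemm}\label{cut}
Let $\rho(t)=e^{ct}\one_I(t)$, where $|c|\le1$ and $I\subset[0,1]$ is an interval. Then $\|\rho u\|_{S_N^-}\ls\|u\|_{S_N^-}$.
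\end{lemm}
\begin{proof}
Let $\|u\|_{S_N^-}=1$, $g=U(-t)u$, and $\nu(h)=|h|^{1/2}(1+|h|^{-1}N^{-2})^\theta$. Then
\[
\|g(\cdot+h)-g\|_2\ls\sum_L\min(1,|h|L)\,\nu(1/L)\ls\nu(h).
\]
The function $\rho g$ satisfies the same bound, because $\|g\|_{L^\infty L^2}\le1$ and $\|\rho(\cdot+h)-\rho\|_{L^2_t}\ls|h|^{1/2}$. For $L\ge2$, $Q_L$ acts on $\rho g$ by convolution with $Lk(Lt)$, where $k$ is a Schwartz function with mean zero. Hence $\|Q_L(\rho u)\|_2\ls\nu(1/L)$. The remaining parts of the norm are immediate.
\end{proof}

In particular, elements of $X^s_T$ can be restricted to subintervals. Continuous concatenations are controlled by the triangle inequality. From now on $0<T\le1$.

\begin{prop}\label{lin}
The function $u=\one_{[0,T]}W(t)\phi$ satisfies
\[
\|u\|_E+\sup_LL^{\frac12}\|Q_Lu\|_2\ls\|\phi\|_2.
\]
In particular, $\|W(t)\phi\|_{X^s_T}\ls\|\phi\|_{H^s}$.
\end{prop}
\begin{proof}
Use $\|\xi e^{-t\xi^2}\|_{L^2(0,\infty)}\le1$ and $|\widetilde u|\ls\la\sigma\ra^{-1}|\widehat\phi|$.
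\end{proof}

We put $\cL F(t)=\int_0^tW(t-t')F(t')\,dt'$ for $0\le t\le T$.

\begin{prop}\label{duh}
For $F\in L^2([0,T];H^s)$,
\begin{equation}\label{dual}
\|P_N\cL F\|_{S_N^-}\ls\sup_{0\le t\le T}\ \sup_{w=P_Nw,\ \|w\|_{S_N^+}\le1}\Big|\int_0^t\!\!\int e^{-t'}Fw\,dxdydt'\Big|.
\end{equation}
In particular, $\|\cL\partial_xF\|_{X^s_T}\ls\|F\|_{L^2H^s}$.
\end{prop}
\begin{proof}
Put $F_1=e^{-t}P_NF$, and define $v$ by $\widetilde v=(\la\xi\ra^2+i\sigma)^{-1}\widetilde F_1$. Then $P_N\cL F=e^t\one_{[0,T]}v$, so by Lemma~\ref{cut} it is enough to estimate $v$. We argue by duality. Conjugation preserves our norms because $\omega$ is odd.

For $\phi=P_N\phi$ with $\|\phi\|_2=1$, we have $(v(t),\phi)=\int_0^t(F_1,w)\,dt'$ with $w(t')=e^{-|t-t'|\la\xi\ra^2}U(t'-t)\phi$. Here $\|w\|_E\ls1$, and
\[
L^{\frac12}\|Q_Lw\|_2\ls\sup_{|\xi|\le N}\frac{L\la\xi\ra^2}{\la\xi\ra^4+L^2}\ls(1+L/N^2)^{-1}.
\]
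For the other two parts of the norm, let $g=P_Ng$ with $\|g\|_2=1$. The test functions are
\[
\widetilde w=\frac{\la\xi\ra\,\widetilde g}{\la\xi\ra^2-i\sigma}\qquad\text{and}\qquad
\widetilde w=\frac{L^{\frac12}(1+L/N^2)^{-\theta}\,\widetilde{Q_Lg}}{\la\xi\ra^2-i\sigma}.
\]
Both satisfy $\|w\|_E\ls1$, where the $L^\infty L^2$ bound comes from the Cauchy-Schwarz inequality in $\sigma$. The first satisfies $L^{1/2}\|Q_Lw\|_2\ls(1+L/N^2)^{-1/2}$ for all $L$. The second is supported at modulation $\la\sigma\ra\sim L$ and satisfies $\|w\|_2\ls L^{-1/2}(1+L/N^2)^{-\theta}$. So $\|w\|_{S_N^+}\ls1$ in all cases, and (\ref{dual}) follows. The last assertion follows from $\|\partial_xw\|_2\le\|w\|_{S_N^+}$.
\end{proof}

\section{Bilinear estimate}
Put $\cB(u,v)=\cL\partial_x(uv)$. The goal of this section is the following estimate.

\begin{prop}\label{bilin}
Let $s\ge-\frac34$ and $r\in\{0,\frac14\}$. Then
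\[
\|J^{r+\frac12}\cB(u,v)\|_{X^s_T}\ls\|J^ru\|_{X^s_T}\|v\|_{X^{-3/4}_T}+\|u\|_{X^{-3/4}_T}\|J^rv\|_{X^s_T}.
\]
\end{prop}

We prove it for functions with bounded frequency, and extend $\cB$ by continuity. A \emph{solution} of (\ref{ZKB}) is a function $u\in X^s_T$ with $u=W(t)u_0+\cB(u,u)$. On longer intervals this is required on each subinterval of length at most one. Since $J\ge1$, the case $r=0$ shows that $\cB$ is bounded on $X^s_T$. The extra powers of $J$ are used for global existence and for Theorem~\ref{aniso}.

We first recall the Strichartz estimates
\[
\||ab|^{\frac1{2p}}U(t)\phi\|_{L^pL^q}\ls\|\phi\|_2\quad\big(\tfrac1p+\tfrac1q=\tfrac12,\ p>2\big),\qquad \|U(t)\phi\|_{L^5L^5}\ls\|\phi\|_2;
\]
see \cite[Theorem 3.1]{KPV91} and \cite[Section 2.2]{GH}. From now on we fix $q=6/\theta$ and $1/p=1/2-1/q$.

\begin{prop}\label{Str}
If $\widetilde u$ is supported in $|\sigma|\ls L$, then
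\begin{equation}\label{L4}
\|u\|_{L^4L^4}\ls L^{\frac5{12}}\|u\|_2.
\end{equation}
If $u=P_Nu$ and $\widetilde u$ is supported in the cone $|\xi|\le|\zeta|/4$, then
\begin{equation}\label{Scone}
\|u\|_{L^4L^4}\ls N^{-\frac14}\|u\|_*,\qquad\|u\|_{L^pL^\infty}\ls N^{-\frac12+\frac\theta2}\|u\|_*.
\end{equation}
\end{prop}
\begin{proof}
Write $u$ as a superposition of modulated free waves. Then (\ref{L4}) follows by interpolating the $L^5$ estimate with $L^2$. On the cone $|ab|\sim|\zeta|^2$, and (\ref{Scone}) follows with the help of Bernstein's inequality.
\end{proof}

Next we describe the geometry of the interactions. Let $\zeta_1+\zeta_2+\zeta_3=0$ and $\{j,k,l\}=\{1,2,3\}$. We put
\begin{gather*}
\Omega=\sum_j\omega(\zeta_j)=\tfrac32(a_1a_2a_3+b_1b_2b_3),\qquad D=\xi_1\eta_2-\xi_2\eta_1,\\
G=\sum_ja_jb_j=\sum_j\big(\xi_j^2-\tfrac13\eta_j^2\big),\qquad\Theta=\max_j|\xi_j||\zeta_k||\zeta_l|,\\
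V_j=|\nabla\omega(\zeta_k)-\nabla\omega(\zeta_l)|,\qquad H_j=a_j(a_k-a_l)^2-b_j(b_k-b_l)^2.
\end{gather*}

\begin{lemm}\label{geo}
Let $\max_j|\zeta_j|\sim N$.
\begin{itemize}
\item[\rm(a)] The determinant of the three vectors $(1,-\nabla\omega(\zeta_j))$ has size $\sim|DG|$.
\item[\rm(b)] $\Theta\ls|\Omega|+N|D|$.
\item[\rm(c)] If $|\zeta_j|\le K\ll N$, then $N^2|\xi_j|\ls|\Omega|+KN|\xi_k|$.
\item[\rm(d)] $|\Omega-\frac34\omega(\zeta_j)|\ls NV_j$. If $\min_i|\zeta_i|\gs K$ and $\max_i|\xi_i|\gs N$, then $|\Omega|+NV_j\gs K^3$.
\item[\rm(e)] For fixed $\zeta_j$, the map $\zeta_k\mapsto(\Omega,G)$ is quadratic, and its Jacobian has size $\sim|H_j|$. If $|G|\ll N^2$, then $\max_j|H_j|\gs N^3$.
\end{itemize}
\end{lemm}
\begin{proof}
Parts (a), (b), and (c) follow respectively from the identities
\begin{gather*}
\det\big((1,a_j^2,b_j^2)\big)_{j=1,2,3}=(a_2b_1-a_1b_2)G,\qquad
\Omega=3\xi_3\,\zeta_1\cdot\zeta_2+(\eta_1-\eta_2)D,\\
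\Omega=\xi_k(|\zeta_k|^2-|\zeta_l|^2)+\xi_j(|\zeta_j|^2-|\zeta_l|^2).
\end{gather*}
For (b) we also use $|\zeta_1||\zeta_2|\le|\zeta_1\cdot\zeta_2|+|D|$ and the invariance of $|D|$ under permutations.

For (d) and (e), let $j=3$, $\alpha=(a_1-a_2)/2$, and $\beta=(b_1-b_2)/2$. Then
\[
\Omega=\tfrac34\omega(\zeta_3)-\tfrac32(a_3\alpha^2+b_3\beta^2),\quad G=\tfrac32a_3b_3+2\alpha\beta,\quad V_3\sim|a_3\alpha|+|b_3\beta|.
\]
This gives the first assertions of (d) and (e). Suppose that $|\Omega|+NV_3\le\epsilon K^3$ with $\epsilon$ small. Then $|\xi_3||\zeta_3|^2\ls\epsilon K^3$, so $|\xi_3|\ls\epsilon K$ and $|a_3|\sim|b_3|\gs K$. Hence $|\xi_1-\xi_2|=|\alpha+\beta|\ls V_3/K\ls\epsilon N$. This contradicts $\max|\xi_i|\gs N$, and (d) follows.

Finally, put $\Pi=a_1a_2a_3-b_1b_2b_3$. Then $H_j=a_j^3-b_j^3-4\Pi$ and $\sum_jH_j=-9\Pi$. Therefore $|a_j-b_j|^3\ls|a_j^3-b_j^3|\ls\max_i|H_i|$. Since $\sum_j(a_j-b_j)^2+2G\sim N^2$, we obtain (e).
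\end{proof}

In the next three statements, $f_j(\tau,\zeta)\ge0$ is supported where $\zeta$ is in the support of $P_{N_j}$ and $|\sigma|\ls L_j$. We put $N=\max N_j$, $K=\min N_j$, and $L_{\max}=\max L_j$. We assume that $N$ is large. The symbol $\int_*$ denotes integration over $\sum_j(\tau_j,\zeta_j)=0$. On this set the two largest $N_j$ are comparable and $\sigma_1+\sigma_2+\sigma_3=-\Omega$. For a set $\cR$ of frequency triples, put
\[
I(\cR)=\int_*\one_{\cR}f_1f_2f_3,\qquad \bF=\prod_jL_j^{\frac12}\|f_j\|_2.
\]
We write $I$ when there is no restriction on the frequencies.

\begin{prop}\label{basic}
{\rm (i)} Suppose that on $\cR$ we have $V_j\ge V$, and $\zeta_k$ lies in a square of side $\ell$. Then
\begin{equation}\label{CS}
I(\cR)\ls(\ell/V)^{\frac12}(L_kL_l)^{\frac12}\prod_i\|f_i\|_2=\Big(\frac{\ell}{VL_j}\Big)^{\frac12}\bF.
\end{equation}
The inequality only requires $\sigma_k,\sigma_l$ to lie in intervals of length $O(L_k)$, $O(L_l)$.\\
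{\rm (ii)} We have
\begin{equation}\label{LW}
\int_*|DG|^{\frac12}f_1f_2f_3\ls\bF.
\end{equation}
\end{prop}
\begin{proof}
(i) Fix $(\tau_j,\zeta_j)$. The admissible $\zeta_k$ satisfy $|\Omega-\lambda|\ls\max(L_k,L_l)$ for some constant $\lambda$. The function $\Omega$ is quadratic in $\zeta_k$, and one of its partial derivatives has size at least $V/2$. So these $\zeta_k$ form a set of measure $\ls\ell\max(L_k,L_l)/V$. For each of them, $\tau_k$ lies in an interval of length $O(\min(L_k,L_l))$. Now apply the Cauchy-Schwarz inequality.

(ii) We use the following theorem of Duncan \cite[Corollary 1.6]{Du}, which rests on work of Zhang \cite{Zh} and Zorin-Kranich \cite{ZK}. Let $B_i:\R^d\to\R^{n_i}$ be polynomial maps, and let $p_i\in[0,1]$ satisfy $\sum p_in_i=d$. Then, for $g_i\ge0$,
\[
\int_{\R^d}\prod_ig_i(B_i(z))^{p_i}\frac{dz}{{\rm BL}(z)}\le C\prod_i\Big(\int g_i\Big)^{p_i}.
\]
Here $C$ depends only on the dimensions, exponents, and degrees, and ${\rm BL}(z)$ is the best constant in the unweighted inequality for the linear maps $dB_i(z)$.

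Take $d=6$, the six maps $(\tau_j,\zeta_j)$ and $\sigma_j$, and all $p_i=1/2$. With $\nu_j=(1,-\nabla\omega(\zeta_j))$, the linear inequality is
\[
\int_{z_1+z_2+z_3=0}\prod_jF_j(z_j)h_j(\nu_j\cdot z_j)\ls|\det(\nu_1,\nu_2,\nu_3)|^{-\frac12}\prod_j\|F_j\|_2\|h_j\|_2,\quad z_j\in\R^3.
\]
To see this, reduce to $\nu_j=e_j$ by a linear change of variables. Fix the three numbers $e_j\cdot z_j$, apply the classical Loomis-Whitney inequality, and then use the Cauchy-Schwarz inequality in these numbers. By Lemma~\ref{geo}(a), ${\rm BL}\ls|DG|^{-1/2}$. Taking as $g_i$ the functions $f_j^2$ and $\one_{\{|\sigma|\ls L_j\}}$ gives (\ref{LW}).
\end{proof}

Since $|\nabla\omega(\zeta)|\sim|\zeta|^2$, (\ref{CS}) contains the known estimate (cf.\ \cite{GH,MP,Hi})
\begin{equation}\label{HL}
\big\||\widetilde{P_Nu}|*|\widetilde{P_Kv}|\big\|_2\ls K^{\frac12}N^{-1}\|P_Nu\|_*\|P_Kv\|_*\qquad(K\ll N).
\end{equation}

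\begin{lemm}\label{cone}
There is $c_0>0$ such that, if every $f_j$ is supported in $|\xi|\le c_0N$, then
\[
\int_*\Theta^{\frac12}f_1f_2f_3\ls N^{-\frac12}\bF.
\]
\end{lemm}
\begin{proof}
For each pair $k,l$ we have $\|f_k*f_l\|_2\ls N^{-1/2}(L_kL_l)^{1/2}\|f_k\|_2\|f_l\|_2$. If one of $N_k,N_l$ is $\ll N$, this follows from (\ref{HL}). Otherwise both functions are supported in the cone, provided $c_0$ is small, and we use the $L^4$ bound in (\ref{Scone}). Thus $L_{\max}^{1/2}I\ls N^{-1/2}\bF$. Moreover $|G|\sim N^2$, so Lemma~\ref{geo}(b) gives $\Theta\ls L_{\max}+|DG|/N$. We conclude by (\ref{LW}).
\end{proof}

By summing over modulations, the lemma also holds for $f_j=|\widetilde u_j|$ with $\bF$ replaced by $\prod_j\|u_j\|_*$.

\begin{lemm}\label{off}
Assume that $K\ge2$, that $L_j\ge N^2$ for all $j$, and that some $f_j$ is supported in $|\xi|\ge c_0N/2$. Then
\begin{equation}\label{off1}
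I\ls\Big(\frac NK\Big)^{\frac32}\Big(\frac{N^2}{L_{\max}}\Big)^{\frac1{12}}K^{-\frac14}N^{-\frac32}\bF.
\end{equation}
Assume in addition that $N_3=K\ll N$, and put $L=\max(L_1,L_2)$. Then
\begin{equation}\label{off2}
I\ls\Big(\frac{N^2}L\Big)^{\frac14}\Big\{\min\Big(\frac{K^3}L,\frac L{K^3}\Big)^{\frac14}+\frac{\|\one_{E_K}f_1\|_2}{\|f_1\|_2}\Big\}K^{-\frac14}N^{-\frac32}\bF,
\end{equation}
where $E_K=\{K/C_0\le\min(|a|,|b|)\le C_0K\}$ and $C_0$ is a large constant.
\end{lemm}
\begin{proof}
Here $\Theta\gs KN^2$. By Lemma~\ref{geo}(b), there is $c_1>0$ such that
\[
|D|\gs KN\quad\text{on}\quad\cR_0=\{|\Omega|\le c_1KN^2\}.
\]
Let $c_2>0$ be sufficiently small. We claim that if $L_j\le c_2K^3$, $\cR\subset\cR_0$, and $V_j\ge V$ on $\cR$ with $V\ls N^2$, then
\begin{equation}\label{core}
I(\cR)\ls(KL_j)^{-\frac14}V^{-\frac12}\bF.
\end{equation}
Put $\ell=(L_j/K)^{1/2}$, so that $\ell\ll N$ and $L_j\le N^2\ell$. By (\ref{LW}), the part where $|G|\ge N\ell$ contributes $\ls(KN^2\ell)^{-1/2}\bF$. This is bounded by the right side of (\ref{core}).

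Consider the part where $|G|<N\ell$. If $L_k>L_j$, cut $f_k$ into $O(L_k/L_j)$ pieces on which $\sigma$ lies in an interval of length $L_j$. The sum of $L_j^{1/2}\|\cdot\|_2$ over the pieces is $\ls L_k^{1/2}\|f_k\|_2$. So we may assume that $|\Omega-\lambda|\ls L_j$ for a constant $\lambda$. Tile the frequency plane by squares of side $\ell$. Call a triple of squares $(q_1,q_2,q_3)$ \emph{$i$-active} if it contains a point of the domain of integration at which $|H_i|\gs N^3$. By Lemma~\ref{geo}(e), every contributing triple is $i$-active for some $i$.

Fix $i$ and $q_i$, and let $\zeta_i$ be the center of $q_i$. If $q_k$, $k\ne i$, belongs to an $i$-active triple with $q_i$, then all $\zeta_k\in q_k$ satisfy
\[
|\Omega-\lambda|\ls N^2\ell,\qquad|G|\ls N\ell,\qquad|H_i|\gs N^3.
\]
By B\'ezout's theorem, a quadratic map of the plane takes each value at no more than four regular points. By the area formula, these $\zeta_k$ form a set of measure $\ls N^2\ell\cdot N\ell/N^3=\ell^2$. Hence $q_i$ belongs to $O(1)$ $i$-active triples. Also, the other two squares determine $q_i$ up to $O(1)$ choices. The Cauchy-Schwarz inequality therefore gives
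\[
\sum_{i\text{-active}}\ \prod_n\|\one_{q_n}f_n\|_2\ls\prod_n\|f_n\|_2.
\]
Applying (\ref{CS}) to each triple, we obtain the bound $(\ell/(VL_j))^{1/2}\bF$. This proves (\ref{core}).

\case{Proof of (\ref{off1})}
If $L_{\max}\le c_2K^3$, then $|\Omega|\ll K^3$. By Lemma~\ref{geo}(d), (\ref{core}) applies with $L_j=L_{\max}$ and $V\sim K^3/N$, and it gives (\ref{off1}). If $L_{\max}>c_2K^3$, we apply (\ref{L4}) to the other two factors and get
\[
I\ls N^{-\frac13}L_{\max}^{-\frac12}\bF\ls K^{-\frac54}N^{-\frac12}(N^2/L_{\max})^{\frac1{12}}\bF.
\]
This also implies (\ref{off1}).

\case{Proof of (\ref{off2})}
Note that $V_1\sim V_2\sim N^2$. If $L>c_2K^3$, then (\ref{CS}) gives $I\ls K^{1/2}N^{-1}L^{-1/2}\bF$. This is the term with $K^3/L$ in (\ref{off2}).

Let $L\le c_2K^3$. The term with $L/K^3$ in (\ref{off2}) equals $(KN)^{-1}\bF$. Outside $\cR_0$ we have $L_3\gs KN^2$, and $V_3\gs KN$ by Lemma~\ref{geo}(d). Localize $\zeta_1$ and $\zeta_2$ to squares of side $K$; each square for $\zeta_1$ interacts with $O(1)$ squares for $\zeta_2$. Then (\ref{CS}) gives $I(\cR_0^c)\ls K^{-1/2}N^{-3/2}\bF\le(KN)^{-1}\bF$.

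On $\cR_0\cap\{\zeta_1\in E_K\}$, we use (\ref{core}) with $L_j=L$ and $V\sim N^2$. This gives the last term of (\ref{off2}).

On $\cR_0\cap\{\zeta_1\notin E_K\}$, we may assume that $|b_1|\le|a_1|\sim N$. We have
\[
G=2a_1b_1+a_1b_3+a_3b_1+2a_3b_3.
\]
If $|b_1|>C_0K$, the first term dominates. If $|b_1|<K/C_0$, then $|G|=|a_1b_3-a_3b_1|+O(KN/C_0+K^2)$, and $|a_1b_3-a_3b_1|\sim|D|\gs KN$. In both cases $|G|\gs KN$, so (\ref{LW}) gives the bound $(KN)^{-1}\bF$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bilin}]
Let $u_j=P_{N_j}u_j$ with $N_1\ge N_2$, and assume that
\[
\|J^ru_1\|_{S_{N_1}^-}\le1,\qquad\|u_2\|_{S_{N_2}^-}\le1,\qquad\|u_3\|_{S_{N_3}^+}\le1.
\]
Put $m=N_3^{-3/4}\xi J^{r+1/2}$. On the support of $\widehat u_3$,
\[
|m|\ls|\xi|\la\xi\ra^{-\frac34}\le\min(|\xi|,|\xi|^{\frac12},N_3^{\frac14}).
\]
With $\kappa=\theta/2$, we shall prove that
\begin{equation}\label{goal}
\cT:=(N_1N_2)^{\frac34}\Big|\int u_1u_2\,(mu_3)\Big|\ls N^{-\kappa}+
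\begin{cases}(N_2/N)^\kappa&\text{if }N_3\sim N,\\ d_{N_3}&\text{if }N_3\ll N,\end{cases}
\end{equation}
where $d_K$ depends only on $K$ and $u_1$, and $\sum_Kd_K^2\ls1$.

We first check that this suffices. Apply (\ref{dual}) to $P_{N_1}u\,P_{N_2}v$, and attach the factor $e^{-t'}\one_{[0,t]}$ to $P_{N_2}v$ by Lemma~\ref{cut}. The numbers $d_K$ then do not depend on $t$. Since $N_3^{s+3/4}\ls N_1^{s+3/4}$, the quantity $N_3^s\|P_{N_3}J^{r+1/2}\cB(P_{N_1}u,P_{N_2}v)\|_{S^-_{N_3}}$ is bounded by the right side of (\ref{goal}) times
\[
N_1^s\|J^rP_{N_1}u\|_{S_{N_1}^-}\cdot N_2^{-\frac34}\|P_{N_2}v\|_{S_{N_2}^-}.
\]
If $N_3\sim N_1$, we sum over $N_2$ and then take the $\ell^2$ norm in $N_3$. If $N_3\ll N_1\sim N_2$, we take the $\ell^2$ norm in $N_3$ first, and then use the Cauchy-Schwarz inequality in $N_1\sim N_2$. The terms with $N_1<N_2$ are symmetric.

We now prove (\ref{goal}). For $N\ls1$ it follows from Bernstein's inequality, so let $N$ be large. By (\ref{trunc}) and Bernstein's inequality, replacing each $u_j$ by $Q_{\le N^8}u_j$ changes $\cT$ by $O(N^{7/4}\cdot N\cdot N^{-3})$. Hence we may assume that $\|J^ru_1\|_*$, $\|u_2\|_*$, and $\|u_3\|_*$ are $\ls N^{9\theta}$.

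\case{Case 1: $N_2=K\le N^{1/8}$.}
By (\ref{HL}),
\[
\cT\ls(NK)^{\frac34}\|u_1u_2\|_2\|\partial_xu_3\|_2\ls K^{\frac54}N^{-\frac14+18\theta}\le N^{-\kappa}.
\]

\case{Case 2: $N_3=K\le N^{1/8}$.}
We work with $|\widetilde u_j|$. For $j=1,2$, the part of $\widetilde u_j$ where $|\xi|>N^{3/4}$ or $|\sigma|>N^{3/2}$ has $L^2$ norm $\ls N^{-3/4}$. Applying (\ref{HL}) to the other two factors, we see that it contributes
\[
\ls N^{\frac32}K^{\frac14}\cdot N^{-\frac34}\cdot K^{\frac12}N^{-1+18\theta}\le N^{-\kappa}.
\]
For the remaining parts, $\|u_1\|_*+\|u_2\|_*\ls\log N$. Since $\Theta\gs|\xi_3|N^2$, Lemma~\ref{cone} gives, for any $w=P_Kw$,
\[
N^{\frac32}\int_*|\xi_3|^{\frac12}|\widetilde u_1\widetilde u_2\widetilde w|\ls(\log N)^2\|w\|_*.
\]
The part of $u_3$ with $|\sigma|>N$ satisfies $\|\cdot\|_*\ls(K^2/N)^\theta\le N^{-3\theta/4}$. The part with $|\sigma|\le N$ satisfies $\|\cdot\|_*\ls\log N$. For this part, Lemma~\ref{geo}(c) forces $|\xi_3|\ls N^{-1/8}$, so that $|m|\ls N^{-1/16}|\xi_3|^{1/2}$. Hence $\cT\ls N^{-\kappa}$.

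\medskip
In the remaining cases $K>N^{1/8}$. Split each $u_j$ sharply at $|\xi|=c_0N/2$. If at most one factor is supported in $|\xi|>c_0N/2$, then only frequencies with all $|\xi_j|\le c_0N$ contribute. This leaves two cases.

\case{Case 3: $K>N^{1/8}$, and $|\xi_j|\le c_0N$ for all $j$.}
Put $\vartheta=\max_j|\xi_j|/|\zeta_j|\sim\Theta/(KN^2)$. We claim that
\[
|m(\zeta_3)|\,J(\zeta_1)^{-r}\ls\vartheta^{\frac12}N_3^{\frac14}.
\]
For $r=0$, the left side is $\ls N_3^{-1/4}|\xi_3|^{1/2}$. For $r=1/4$, we have $J(\zeta_1)^{-1}\ls N^{-1}+\vartheta$, so the left side is $\ls N^{-1/4}|\xi_3|^{1/2}+\vartheta^{1/4}|\xi_3|^{1/4}$. The claim follows from $|\xi_3|\le\vartheta N_3$. Since $(N_1N_2)^{3/4}N_3^{1/4}\ls K^{1/4}N^{3/2}$, Lemma~\ref{cone} gives
\[
\cT\ls K^{\frac14}N^{\frac32}\cdot K^{-\frac12}N^{-\frac32}N^{27\theta}\le N^{-\frac1{32}+27\theta}\le N^{-\kappa}.
\]

\case{Case 4: $K>N^{1/8}$, and two factors are supported in $|\xi|>c_0N/2$.}
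Write $u_j=\sum_{L\ge N^2}u_{j,L}$, where $u_{j,N^2}=Q_{\le N^2}u_j$ and $u_{j,L}=Q_Lu_j$ for $L>N^2$. Put $n_j(L)=L^{1/2}\|u_{j,L}\|_2$, with one exception. If one factor is supported in $|\xi|\le c_0N/2$, then for this factor we put $n_j(N^2)=\|u_{j,N^2}\|_{L^\infty L^2}$. Using $\|\partial_xu_j\|_2\ls1$ for the other factors, we get
\[
n_j(L)\ls(L/N_j^2)^\theta\quad(j=1,2),\qquad n_3(L)\ls(L/N^2)^{-\theta}.
\]

The bounds of Lemma~\ref{off} hold for $|\int\prod_ju_{j,L_j}|$ with $\bF=\prod_jn_j(L_j)$, also when the exception occurs. Indeed, take a Schwartz function $\gamma$ with $\int\gamma^3=1$ and compactly supported Fourier transform. Put $\gamma_h(t)=\gamma(N^2t-h)$. Then
\[
\int\prod_ju_{j,L_j}=\int_\R\Big(\int\prod_j\gamma_hu_{j,L_j}\Big)dh.
\]
Multiplication by $\gamma_h$ changes modulations by $O(N^2)$ and commutes with spatial multipliers. Apply the lemma for each $h$. Use $N\|\gamma_hu\|_2\ls\|u\|_{L^\infty L^2}$ for the exceptional factor. For the other two, use the Cauchy-Schwarz inequality in $h$ and $\int\|\gamma_hu\|_2^2\,dh\sim\|u\|_2^2$.

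We bound $m$ by $N_3^{1/4}$ and sum over $L_1,L_2,L_3\ge N^2$.

(i) If $K\sim N$, then (\ref{off1}) gives
\[
\cT\ls\sum(N^2/L_{\max})^{\frac1{12}}(L_1L_2/N^4)^\theta\ls1.
\]

(ii) Let $N_2=K\ll N$. After relabeling, (\ref{off2}) gives $I\ls K^{-1/4}N^{-3/2}\bF$. We take the geometric mean of this bound and (\ref{off1}), with weights $5/6$ and $1/6$. Then
\[
\cT\ls\Big(\frac KN\Big)^{\frac12-\frac14-2\theta}\sum\Big(\frac{N^2}{L_{\max}}\Big)^{\frac1{72}}\Big(\frac{L_1L_2}{N^4}\Big)^\theta\ls\Big(\frac KN\Big)^\kappa.
\]

(iii) Let $N_3=K\ll N$. Then $u_1$ and $u_2$ are supported in $|\xi|>c_0N/2$, and $\sum_{L_3}n_3(L_3)\ls1$. With $L=\max(L_1,L_2)$, (\ref{off2}) gives $\cT\ls d_K$, where
\[
d_K=\sum_{L_1,L_2}\Big(\frac{N^2}L\Big)^{\frac14}\Big(\frac{L_2}{N^2}\Big)^\theta
\Big\{\min\Big(\frac{K^3}L,\frac L{K^3}\Big)^{\frac14}n_1(L_1)+L_1^{\frac12}\|\one_{E_K}u_{1,L_1}\|_2\Big\}.
\]
The sets $E_K$ have bounded overlap. So the $\ell^2_K$ norm of the expression in braces is $\ls n_1(L_1)\ls(L_1/N^2)^\theta$. Minkowski's inequality gives $\sum_Kd_K^2\ls1$, and (\ref{goal}) is proved.
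\end{proof}

\section{Proof of the well-posedness}
For an integer $k\ge0$, put
\[
\|f\|_{\mathcal H_k}=\sum_{j\le k}\|\partial_x^jf\|_{H^{-3/4}},\qquad\|u\|_{\mathcal X_{k,T}}=\sum_{j\le k}\|\partial_x^ju\|_{X^{-3/4}_T}.
\]
For large data we separate a smooth part from a small part, as in \cite{MV}. The two-level norm below is taken from \cite{MR,Hi}.

\begin{prop}\label{LWP}
{\rm (i)} Let $s\ge-\frac34$. There is $\epsilon_s>0$ with the following property. For all $R$ and $A$ there is $T=T(s,R,A)>0$ such that every $u_0\in H^s$ with
\[
\|P_{>R}u_0\|_{H^{-3/4}}<\epsilon_s,\qquad\|u_0\|_{H^{-3/4}}<A
\]
has a solution in $X^s_T$, which depends analytically on $u_0$.\\
{\rm (ii)} Solutions are unique in $X^{-3/4}_T$.\\
{\rm (iii)} If $u_0\in\mathcal H_k$, then $u\in\mathcal X_{k,T}$ for some $T>0$. If $\|u_0\|_{\mathcal H_k}$ is small, we can take $T=1$, and $\|u\|_{\mathcal X_{k,1}}\ls\|u_0\|_{\mathcal H_k}$.
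\end{prop}
\begin{proof}
If $h=P_{\le R}h$, then Proposition~\ref{duh} gives
\begin{equation}\label{low}
\|\cB(h,v)\|_{X^s_T}\ls\|hv\|_{L^2H^s}\le C(s,R)\,T^{\frac12}\|h\|_{L^\infty H^{-3/4}}\|v\|_{X^s_T}.
\end{equation}

(i) Put $h=W(t)P_{\le R}u_0$. The function $v=u-h$ has to solve
\[
v=W(t)P_{>R}u_0+\cB(h,h)+2\cB(h,v)+\cB(v,v).
\]
We use the norm $\|v\|_{X^{-3/4}_T}+\alpha\|v\|_{X^s_T}$, where $0<\alpha\le1$ and $\alpha\|u_0\|_{H^s}<\epsilon_s$. By Proposition~\ref{bilin}, $\cB$ is bounded in this norm, uniformly in $\alpha$ and $T$. By Proposition~\ref{lin} and (\ref{low}), the right side is a contraction on a ball of radius $C\epsilon_s$, if first $\epsilon_s$ and then $T(s,R,A)$ are small. It is a polynomial in $(u_0,v)$, so the fixed point is analytic in $u_0$.

(ii) Two solutions satisfy $u-u'=\cB(u+u',u-u')$. Choose $R$ so that $\|P_{>R}(u+u')\|_{X^{-3/4}_T}$ is small. By Lemma~\ref{cut}, Proposition~\ref{bilin}, and (\ref{low}), we get $u=u'$ on a short interval. A continuation argument finishes the proof.

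(iii) By the Leibniz rule, $\cB$ is bounded on $\mathcal X_{k,T}$, and (\ref{low}) holds in this space. We repeat the argument of (i). For small data we take $h=0$.
\end{proof}

Let $[0,T^*)$ be the maximal interval of existence in $H^{-3/4}$. On a compact subinterval the orbit is compact in $H^{-3/4}$, so one pair $(R,A)$ works in (i) along the orbit. Iterating (i), we see that $H^s$ regularity persists on this subinterval. We also see that nearby data have solutions on it, which depend analytically on the data. It remains to show that $T^*=\infty$.

For a large $R$, put $\rho=R^{3/4}$ and $\Sigma_R=\{|\zeta|>R,\ |\xi|\le|\zeta|^\theta\}$. We define
\begin{gather*}
\mu_L(\zeta)=\la\xi\ra+\rho\min(1,|\xi|)\,(|\zeta|+L^{\frac13})^{-\frac12+\theta},\\
\|v\|_Y=\|v\|_E+\sup_LL^{\frac12}\|\mu_L^{-1}Q_Lv\|_2.
\end{gather*}
The weight $\mu_L$ records what the equation says about the modulation of a solution whose $E$ norm is of size $\rho$.

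\begin{lemm}\label{rough}
Let $\psi\in H^\infty$ satisfy $\|\psi\|_{H^{-3/4}}\le1$ and $\operatorname{supp}\widehat\psi\subset\Sigma_R$. Put $Z=\one_{[0,T]}W(t)\psi$, and let $\Gamma$ be a multiplier with $|\Gamma|\le\min(1,|\xi|)$. Then
\[
\Big|\int(\Gamma Z)\,v_1v_2\Big|+\Big|\int Z\,(\Gamma v_1)\,v_2\Big|\ls R^{-\frac\theta2}\|v_1\|_Y\|v_2\|_Y.
\]
\end{lemm}
\begin{proof}
Let $\|v_j\|_Y\le1$, and localize $v_1,v_2,Z$ to frequencies $N_1,N_2,N_3$. We allow $\Gamma$ to act on any factor, so we may assume that $N_1\le N_2$. Then $N_2\sim N\ge N_3>R$. It is enough to bound the integral by $N^{-\theta}$, since there are $O(\log^2N)$ triples for each $N$. We shall use
\begin{equation}\label{Hol}
\Big|\int g_1g_2g_3\Big|\le\|g_1\|_{L^pL^\infty}\|g_2\|_{L^qL^2}\|g_3\|_2\ls\|g_1\|_{L^pL^\infty}\|g_2\|_E\|g_3\|_2.
\end{equation}

Since $\mu_L\ls N$, the part $Q_{>N^8}$ of any factor has $L^2$ norm $\ls N^{-3}$. By Bernstein's inequality it contributes $O(N^{-1})$, and we discard it. By Proposition~\ref{lin} and (\ref{Scone}),
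\[
\|Z\|_*\ls N_3^{\frac34}\log N,\qquad\|Z\|_{L^pL^\infty}\ls N^{\frac14+\theta}.
\]
The part of $v_j$ with $|\xi|>N^{1/4+2\theta}$ has $L^2$ norm at most $N^{-1/4-2\theta}$. By (\ref{Hol}) it contributes $O(N^{-\theta})$, and we discard it as well. Now $\mu_L\ls N^{1/4+2\theta}$ at frequencies $|\zeta|\sim N$, so
\[
\|v_2\|_*\ls N^{\frac14+3\theta},\qquad\|v_2\|_{L^pL^\infty}\ls N^{-\frac14+3\theta}.
\]
If $K=\min N_j\ge2$, then $|\Gamma(\zeta_j)|^2\le|\xi_j|\ls\Theta/(KN)$. So Lemma~\ref{cone} bounds the integral by
\begin{equation}\label{useC}
K^{-\frac12}N^{-1}\|Z\|_*\|v_1\|_*\|v_2\|_*.
\end{equation}
Everywhere else we only use $|\Gamma|\le1$.

If $N_1\sim N$, then $K\sim N_3$, and (\ref{useC}) is $\ls N^{-1/4+7\theta}$. So let $N_1=K\ll N$, and hence $N_3\sim N$. We split $v_1$ sharply at $|\xi|=KN^{-15/16}$.

\case{Case 1: $|\xi_1|\le KN^{-15/16}$.}
On the support of $\widehat v_1$ we have $\mu_L\ls1+K^{1/2}N^{-3/16+\theta}$. Therefore
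\[
\|v_1\|_*\ls N^{2\theta}(1+K^{\frac12}N^{-\frac3{16}}).
\]
If $K\le N^{1/4}$, then (\ref{HL}) gives $\|Zv_1\|_2\|v_2\|_2\ls K^{1/2}N^{-1/4+3\theta}\le N^{-1/8+3\theta}$. If $K>N^{1/4}$, then (\ref{useC}) is $\ls N^{6\theta}(K^{-1/2}+N^{-3/16})\ls N^{-1/8+6\theta}$.

\case{Case 2: $|\xi_1|>KN^{-15/16}$.}
Since $|\xi_3|\le N^\theta$, Lemma~\ref{geo}(c) gives $|\Omega|\gs|\xi_1|N^2\ge N^{17/16}$. Let $\Lambda$ be a dyadic number which is a small multiple of $N^{17/16}$. By (\ref{Hol}), the term with $Q_{>\Lambda}Z$ is bounded by
\[
\|v_2\|_{L^pL^\infty}\|Q_{>\Lambda}Z\|_2\ls N^{-\frac14+3\theta}\Lambda^{-\frac12}N^{\frac34}\sim N^{-\frac1{32}+3\theta}.
\]
The term with $Q_{\le\Lambda}Z$ and $Q_{>\Lambda}v_2$ is bounded by
\[
\|Q_{\le\Lambda}Z\|_{L^pL^\infty}\|Q_{>\Lambda}v_2\|_2\ls N^{\frac14+\theta}\Lambda^{-\frac12}N^{\frac14+2\theta}\sim N^{-\frac1{32}+3\theta}.
\]
In the term with $Q_{\le\Lambda}Z$ and $Q_{\le\Lambda}v_2$, only the part of $\widetilde v_1$ with $|\sigma|\gs|\xi|N^2$ contributes. On this part, at modulation $L$, we have $\min(1,|\xi|)\ls L^{1/2}/N$. Hence $\mu_L\ls N^{1/4+2\theta}+N^{-1/4}L^{1/3+\theta}$ there, and the $L^2$ norm of this part is
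\[
\ls\sum_{L\gs N^{17/16}}\big(N^{\frac14+2\theta}L^{-\frac12}+N^{-\frac14}L^{-\frac16+\theta}\big)\ls N^{-\frac9{32}+2\theta}.
\]
By (\ref{Hol}), this term is also $O(N^{-1/32+3\theta})$.
\end{proof}

\begin{prop}\label{apriori}
Let $k=2/\theta$. There are $\delta,R_0,C>0$ with the following property. Let $R\ge R_0$, and let $u_0\in H^\infty$ satisfy
\begin{equation}\label{hyp}
\|P_{>R}u_0\|_{\mathcal H_k}\le\delta,\qquad\|P_{\le R}u_0\|_2\le R^{\frac34}.
\end{equation}
Let $z$ be the solution on $[0,1]$ with data $P_{>R}u_0$. If the solution $u$ with data $u_0$ exists on $[0,T]$, $T\le1$, then $\|u(t)-z(t)\|_2\le CR^{3/4}$ on $[0,T]$.
\end{prop}
\begin{proof}
Both $u$ and $z$ are smooth by persistence of regularity. Write $z=Z+z'$, where $Z=W(t)\one_{\Sigma_R}u_0$. We first show that
\begin{equation}\label{zp}
\|z'\|_{L^2([0,1];L^\infty)}\ls\delta.
\end{equation}
We have $z'=W(t)(1-\one_{\Sigma_R})P_{>R}u_0+\cB(z,z)$. The first term is $O(\delta)$ in $L^\infty H^{5/4}$, because $|\xi|^k\ge|\zeta|^2$ on its Fourier support. For the second, Proposition~\ref{bilin} and the Leibniz rule give $\|J^{1/2}\cB(z,z)\|_{\mathcal X_{k,1}}\ls\delta^2$. Hence
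\[
\|\la\partial_x\ra^2P_N\cB(z,z)\|_{S_N^-}\ls N^{\frac14}\delta^2.
\]
By Bernstein's inequality, the part of $P_N\cB(z,z)$ outside the cone $|\xi|\le|\zeta|/4$ is $O(N^{-3/4}\delta^2)$ in $L^\infty L^\infty$. Inside the cone, we use (\ref{trunc}), with Bernstein's inequality for $Q_{>N^8}$ and (\ref{Scone}) for $Q_{\le N^8}$. This gives $O(N^{-1/4+10\theta}\delta^2)$ in $L^2([0,1];L^\infty)$. Summing over $N$ proves (\ref{zp}).

The function $v=u-z$ satisfies $\|v(0)\|_2\le\rho$ and
\[
\partial_tv+\partial_x\Delta v=F:=\partial_x^2v+\partial_x(v^2+2Zv+2z'v).
\]
Extend $v$ and $F$ by zero outside $[0,T]$, and put $e=\|v\|_E$. Multiplying the equation by $v$ gives
\[
\tfrac12\|v(t)\|_2^2+\int_0^t\|\partial_xv\|_2^2=\tfrac12\|v(0)\|_2^2+\int_0^t\!\!\int\big(\partial_xZ\,v^2-2z'v\,\partial_xv\big).
\]
We apply Lemma~\ref{rough} with $\Gamma=i\xi/\la\xi\ra$ and $\la\partial_x\ra Z$ in place of $Z$. By (\ref{zp}), for small $\delta$ we obtain
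\begin{equation}\label{energy}
e^2\ls\rho^2+R^{-\frac\theta2}\|v\|_Y^2.
\end{equation}

Next we show that
\begin{equation}\label{Ybound}
\|v\|_Y\ls e+e^2/\rho.
\end{equation}
We have $i\sigma\widetilde v=\widetilde F+\widehat v(0)-e^{-iT\tau}\widehat v(T)$, and in particular $\|v\|_Y<\infty$. Fix $L$, and let $\Pi_L$ be the projection to $\la\xi\ra^4<L$. On the complementary set, $L^{1/2}\mu_L^{-1}\le\la\xi\ra$. Therefore
\[
L^{\frac12}\|\mu_L^{-1}Q_Lv\|_2\ls e+L^{-\frac12}\|\mu_L^{-1}\Pi_LQ_LF\|_2.
\]
Since $\mu_L\ge\la\xi\ra$, the terms $\partial_x^2v$ and $\partial_x(z'v)$ of $F$ contribute $O(e)$.

We estimate the term $\partial_x(Zv)$ by duality. If $\|g\|_2=1$, then $w=L^{-1/2}\Pi_LQ_Lg$ satisfies $\|w\|_Y\ls1$. By Lemma~\ref{rough} with $\Gamma=i\xi/\mu_L$, this term contributes $O(R^{-\theta/2}\|v\|_Y)$.

For the term $\partial_x(v^2)$, put $h=(1+\partial_x)(v^2)$, so that $\|h\|_{L^2L^1}\ls e^2$. By the definition of $\mu_L$, its contribution is at most
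\[
\rho^{-1}L^{-\frac12}\big\|(|\zeta|+L^{\frac13})^{\frac12-\theta}\Pi_LQ_Lh\big\|_2.
\]
On $|\zeta|\le4L^{1/3}$, this is $\ls\rho^{-1}\|h\|_{L^2L^1}$ by Bernstein's inequality. The rest of the support of $\Pi_L$ lies in the cone. There the dual of (\ref{Scone}) bounds the piece at frequency $N$ by $\rho^{-1}N^{-\theta/2}\|h\|_{L^{p'}L^1}$. Since $p'<2$ and $T\le1$, the total is $O(e^2/\rho)$. For large $R$ we can absorb $R^{-\theta/2}\|v\|_Y$, and (\ref{Ybound}) follows.

From (\ref{energy}) and (\ref{Ybound}) we get, for large $R$,
\[
(e/\rho)^2\le C_1+C_1R^{-\frac\theta2}(e/\rho)^4,
\]
where $C_1$ is an absolute constant. The same holds on every shorter interval $[0,T']$. The quantity $e$ is continuous in $T'$, and its limit as $T'\to0$ is at most $\rho$. Hence $e\le C\rho$ if $R_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GWP}]
Suppose that $T^*<\infty$. If $u(t)\in\mathcal H_j$, then Proposition~\ref{LWP}(iii) shows that $\partial_x^{j+1}u\in L^2H^{-3/4}$ on a short interval after $t$. So $u$ belongs to $\mathcal H_{j+1}$ at some later time. By induction, there is $t_0\in(T^*-1,T^*)$ with $u(t_0)\in\mathcal H_k$, where $k=2/\theta$. After a time translation we may assume that $u_0\in\mathcal H_k$ and $T^*<1$.

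By dominated convergence, $R^{-3/4}\|P_{\le R}u_0\|_2\to0$ as $R\to\infty$. So we can fix $R\ge R_0$ for which (\ref{hyp}) holds. It then holds for $P_{\le n}u_0$ as well. Let $z$ be the solution on $[0,1]$ with data $P_{>R}u_0$. Apply Proposition~\ref{apriori} to $P_{\le n}u_0$, and let $n\to\infty$. By continuous dependence on the data,
\[
\sup_{t<T^*}\|u(t)-z(t)\|_2\le CR^{\frac34}.
\]
The set $z([0,1])$ is compact in $H^{-3/4}$. Thus $u(t)$ is bounded in $H^{-3/4}$, and $\sup_{t<T^*}\|P_{>R'}u(t)\|_{H^{-3/4}}\to0$ as $R'\to\infty$. By Proposition~\ref{LWP}(i), $u$ extends beyond $T^*$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aniso}]
Note that $\|f\|_{H^{s,0}}=\|J^{-s}f\|_{H^s}$. It is enough to consider $T=1$ and to iterate. We have $u=W(t)u_0+\cB(u,u)$, and $J^{1/2}\cB(u,u)\in X^s_1$ by Proposition~\ref{bilin}. This settles the case $s\ge-1/2$. If $s<-1/2$, it shows that $J^{1/4}u\in X^s_1$. Proposition~\ref{bilin} with $r=1/4$ then gives $J^{3/4}\cB(u,u)\in X^s_1$, and so $u\in C([0,1];H^{s,0})$. Each step applies a bounded linear or bilinear map to analytic functions of $u_0$, so the dependence is analytic.
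\end{proof}

\section{Proof of the ill-posedness}
We use a transfer from high to low frequencies, as in \cite{BT,MV}, and a Picard expansion, as in \cite{Ki19}. Our data are too large for the usual bounds on the full series. We therefore truncate the series and compare it with the solution by an energy estimate.

Let $N$ be large and $1\le K\le N^{2/3}$. For $\alpha>0$, define a real function $\phi\in H^\infty$ by
\[
\widehat\phi=\alpha(\one_B+\one_{-B}),\qquad B=\{|a-N|\le1,\ |b|\le K\}.
\]
Put $A=\|\widehat\phi\|_2$ and $M=\|\widehat\phi\|_{L^1}\sim K^{1/2}A$.

\begin{prop}\label{infl}
There is $\epsilon>0$ such that the following holds for large $N$. Suppose that $M\le N^{4/3}$, and put $T=\epsilon\min(N^{-2},N^{-5/6}M^{-1})$. Then the solution with data $\phi$ satisfies
\[
\|u(T)\|_{H^s}\gs K^{s+\frac32}TA^2.
\]
\end{prop}
\begin{proof}
Put $u_1=W(t)\phi$, and $u_n=\sum_{k+l=n}\cB(u_k,u_l)$ for $2\le n\le n_0:=\lfloor N^{1/4}\rfloor$. The function $g_n=e^{-it\omega}\widehat u_n$ is supported in
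\[
\bigcup_{|j|\le n}\{|a-jN|\le n,\ |b|\le nK\}.
\]
Write $g_n=g_n^{\rm lo}+g_n^{\rm hi}$, where $g_n^{\rm lo}$ is the part with $j=0$. Then $|\xi|\ls nN^{2/3}$ on the support of $g_n^{\rm lo}$, and $|\xi|\ls nN$ on that of $g_n^{\rm hi}$. For $n\ge2$,
\begin{equation}\label{gn}
\partial_tg_n+\xi^2g_n=i\xi\sum_{k+l=n}\int e^{it\Phi}g_k(\zeta_1)g_l(\zeta_2)\,d\zeta_1,\qquad g_n(0)=0.
\end{equation}
Here $\zeta_2=\zeta-\zeta_1$ and $\Phi=-\frac32(aa_1a_2+bb_1b_2)$.

We use the norm $\|g\|=M^{-1}\|g\|_{L^1}+A^{-1}\|g\|_2$, which satisfies $\||g|*|h|\|\le M\|g\|\|h\|$. Put
\[
x_n=\sup_{0\le t\le T}e^{-nt/T}\big(\|g_n^{\rm hi}\|+N^{\frac16}\|g_n^{\rm lo}\|+N^{-\frac{11}4}\|\partial_tg_n\|\big).
\]
Then $x_1\ls1$. We claim that
\begin{equation}\label{rec}
x_n\ls\epsilon\sum_{k+l=n}x_kx_l\qquad(2\le n\le n_0).
\end{equation}
We list the factor in front of $x_kx_l$ for each type of term, using $\int_0^tne^{nt'/T}dt'\le Te^{nt/T}$.
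\begin{itemize}
\item If the output is low, the factor is $N^{1/6}\cdot N^{2/3}TM\le\epsilon$.
\item If the output is high and one input is low, it is $NTM\cdot N^{-1/6}\le\epsilon$.
\item If all three frequencies are high, then $|bb_1b_2|\le N^{11/4}$, so $|\Phi|\gs|\xi|N^2$. We integrate $e^{t'(\xi^2+i\Phi)}$ by parts in Duhamel's formula. The factor is $N^{-2}M(1+TN^{11/4})\ls N^{-1/12}$.
\item By (\ref{gn}), $N^{-11/4}\|\partial_tg_n\|\ls N^{-1/4}\|g_n\|+N^{-1/6}\sum\|g_k\|\|g_l\|$. The first term has just been estimated.
\end{itemize}
This proves (\ref{rec}) for large $N$. Since the Catalan numbers grow exponentially, we get $\|g_n(t)\|\le C(C\epsilon)^{n-1}$ on $[0,T]$.

Let $\epsilon$ be small, and put $w=\sum_{n\le n_0}u_n$. Then $\|w-u_1\|_2\ls\epsilon A$ and $\|\partial_xw\|_{L^\infty}\ls NM$ at each time. The function $w$ solves (\ref{ZKB}) up to the error $\partial_x\sum_{k,l\le n_0<k+l}u_ku_l$, whose $L^2$ norm is $\ls2^{-n_0}NMA$. The $L^2$ energy estimate for $u-w$ gives
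\[
\frac d{dt}\|u-w\|_2\ls NM\big(\|u-w\|_2+2^{-n_0}A\big).
\]
Since $TNM\le N^{1/6}$, we obtain $\|u-w\|_2\le2^{-n_0}e^{CN^{1/6}}A\le\epsilon A$ for large $N$. Thus $\|u-u_1\|_2\ls\epsilon A$ on $[0,T]$, and consequently
\[
\big|\widehat{u^2}(t,\zeta)-\widehat{u_1^2}(t,\zeta)\big|\ls\epsilon A^2.
\]

Now let $\zeta\in B'=\{0\le a\le1,\ K/2\le b\le K\}$. Then $\xi\sim\la\zeta\ra\sim K$, $\widehat\phi(\zeta)=0$, and $\widehat\phi*\widehat\phi(\zeta)\gs A^2$. For $\zeta_1,\zeta_2\in\operatorname{supp}\widehat\phi$ we have $|\Phi|+\xi^2+\xi_1^2+\xi_2^2\ls N^2$, because $K^3\le N^2$. Since $TN^2\le\epsilon$, Duhamel's formula gives
\[
\widehat u(T,\zeta)=i\xi e^{iT\omega}\,T\big(\widehat\phi*\widehat\phi(\zeta)+O(\epsilon A^2)\big).
\]
Hence $|\widehat u(T,\zeta)|\gs KTA^2$ on $B'$. The proposition follows from $|B'|\sim K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IP}]
We have $\|\phi\|_{H^{s,0}}\sim N^sA$. If $-1\le s<-3/4$, take $K=N^{2/3}$ and $A=N^{-s}/\log N$. Then $M\le N^{4/3}$, $\|\phi\|_{H^{s,0}}\to0$, and
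\[
\|u(T)\|_{H^s}\gs(\log N)^{-2}\min\big(N^{-\frac43s-1},N^{-\frac s3-\frac16}\big)\to\infty.
\]
If $s<-1$, take $K=1$ and $A=N\log N$. Then $T=\epsilon N^{-2}$, $\|\phi\|_{H^{s,0}}\to0$, and $\|u(T)\|_{H^s}\gs(\log N)^2\to\infty$. In both cases $T\to0$ as $N\to\infty$.
\end{proof}

\end{document}
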